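\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Cohomology on Cotangent Bundles in Type A via a Product of Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of $G=\SL_n(\C)$ with Levi factor $L$, and let $\lambda$ be a dominant weight of $G$. By work of Kato and Grantcharov, the vector bundle on $T^*(G/P)$ attached to $V_L(\lambda)^*$ has no higher cohomology, and its sections form a $\C[\mathfrak g^*]$-module generated in degree zero. We give a short proof of both statements which uses no compactification and no Kac--Moody theory. We write the Mehta--van der Kallen Frobenius splitting as a product of minors of one $2n\times 2n$ matrix. The weights of these minors are unitriangular, so a monomial in them defines an ample divisor, and Serre vanishing applies.
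\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=\SL_n(\C)$, let $B$ be the subgroup of upper triangular matrices, and let $P\supset B$ be a parabolic subgroup with standard Levi subgroup $L$. Write $\mathbf X^+$ for the set of dominant weights of $G$. Each $\lambda\in\mathbf X^+$ is the highest weight of an irreducible $L$-module $V_L(\lambda)$. Its dual defines a vector bundle $\Lc_{G/P}(V_L(\lambda)^*):=G\times^PV_L(\lambda)^*$, whose pullback to the cotangent bundle we denote by $\Lc_{T^*(G/P)}(V_L(\lambda)^*)$.

The purpose of this article is to give a simpler proof of the two main results of Grantcharov's paper \cite{Gra26}.

\begin{thm*}[Theorem \ref{vanishing}]
For all $P$, all $\lambda\in\mathbf X^+$ and all $i\geq1$,
\[
H^i\bigl(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\lambda)^*)\bigr)=0.
\]
\end{thm*}

\begin{thm*}[Theorem \ref{generation}]
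For all $P$ and all $\lambda\in\mathbf X^+$, multiplication is a surjection of graded $G$-equivariant $\C[\mathfrak g^*]$-modules
\[
\C[\mathfrak g^*]\otimes H^0\bigl(G/P,\Lc_{G/P}(V_L(\lambda)^*)\bigr)\longrightarrow H^0\bigl(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\lambda)^*)\bigr).
\]
\end{thm*}

Broer obtained both statements for $P=B$ \cite{Bro93}, and the vanishing when $\lambda$ is a character of $P$ \cite{Bro94}. The general case reduces to line bundles on $G\times^B\mathfrak u_P$, where $\mathfrak u_P$ is the nilradical of the Lie algebra of $P$. Kato \cite{Kat23} proved the vanishing there, with any root ideal in place of $\mathfrak u_P$, and showed that restriction of sections from one root ideal to a smaller one is surjective. Grantcharov \cite{Gra26} simplified Kato's method in the parabolic case. He compactifies $G\times^B\mathfrak u_P$ by flags of lattices, covers the compactification by an affine Bott--Samelson variety, and applies a Kac--Moody version of the Borel--Weil theorem of Lakshmibai, Littelmann and Magyar \cite{LLM02}, which rests on standard monomial theory. A direct limit then gives the vanishing and reduces the generation statement to Broer's theorem.

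A second line of work applies Frobenius splitting to the bundles themselves. Mehta and van der Kallen \cite{MvdK92} split $G\times^B\mathfrak u_B$ by a product of principal minors, and their splitting passes to every $G\times^B\mathfrak u_P$ \cite{vdK08}. Kumar, Lauritzen and Thomsen \cite{KLT99} split cotangent bundles of flag varieties in all types. In type A, Frobenius splitting gave the vanishing for regular $\lambda$ (Hague \cite[Theorem 4.23]{Hag09}) and, in positive characteristic, for characters $\lambda$ of $P$ (Tange \cite{Tan24}). The obstacle for general $\lambda$ is that the line bundle on $G\times^B\mathfrak u_P$ need not be ample.

Our proof removes this obstacle by finding an ample divisor inside the divisor of the Mehta--van der Kallen splitting. For $g\in G$ and $y\in\mathfrak u_P$, consider the matrix
\[
\begin{pmatrix} g&0\\ y&g^{-1}J\end{pmatrix},
\]
where $J$ is the antidiagonal permutation matrix. The staircase of zeros in $y$ cuts the lower diagonals into segments, and the section defining the splitting is the product of the minors along these segments. Among them are $n-1$ minors whose weights are unitriangular in the fundamental weights, so some monomial in them is a section of an ample line bundle (Lemma \ref{ample}). This is the step that we have not found in the literature. It yields the vanishing and the surjectivity of restriction at once. The same splitting also gives the case $P=B$ of the generation theorem, so we do not need Broer's theorem. The outside inputs are the local formula for the Frobenius trace, the Borel--Weil--Bott theorem, and basic algebraic geometry as in \cite{Har77}.

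The remaining techniques are borrowed. Lowering a splitting one matrix entry at a time comes from \cite{MvdK92,vdK08}. The leading monomial test, and its use for products of corner minors, can be found in Knutson \cite{Knu09}. Splitting along a divisor is due to Ramanan and Ramanathan \cite{RR85}, and our use of it parallels the treatment of Bott--Samelson varieties by Lauritzen and Thomsen \cite{LT04}.

In \cite{Gra26} the generation theorem is applied to find generators of $\C[T^*(\SL_n/[P,P])]$ and, with Gannon, to show that its spectrum has terminal singularities. Those deductions use only the statement of the theorem, and we do not repeat them.

\section{Cohomology of dominant bundles on the cotangent bundle}

We begin by replacing the vector bundles on $T^*(G/P)$ with line bundles on $G\times^B\mathfrak u_P$ (Lemma \ref{reduction}). We then connect this variety to $G/B\times\gl_n$ by a chain of smooth divisors. On each member of the chain we construct an anticanonical section (Proposition \ref{section}), and we locate an ample divisor among its factors (Lemma \ref{ample}). In characteristic $p$ these sections give compatible Frobenius splittings (Proposition \ref{splitting}), from which both theorems follow.

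Assume $n\geq2$ and put $[n]:=\{1,\dots,n\}$. The fundamental weights are the characters $\varpi_m(b)=b_{11}\cdots b_{mm}$ of $B$, for $1\leq m\leq n-1$. We set $\varpi_m:=0$ for every other integer $m$. For a weight $\nu$, let $\Oc(\nu)$ denote the line bundle $G\times^B\C_{-\nu}$ on $G/B$, and also its pullback to any variety over $G/B$. On $G/B$ it is ample exactly when $\nu$ is \emph{strictly dominant}, meaning that $\varpi_1,\dots,\varpi_{n-1}$ all occur in $\nu$ with positive coefficient.

The Killing form identifies $\mathfrak g^*$ with $\mathfrak g=\mathfrak{sl}_n$ and $T^*(G/P)$ with $G\times^P\mathfrak u_P$. The moment map is then $\mu[g,y]=gyg^{-1}$. Let $\pi_P:T^*(G/P)\to G/P$ be the projection. The following standard reduction is also the first step in \cite{Gra26}.

\begin{lem}\label{reduction}
For $\lambda\in\mathbf X^+$ and $i\geq0$ there are isomorphisms
\begin{align*}
H^i\bigl(G/B,\Oc(\lambda)\bigr)&\simeq H^i\bigl(G/P,\Lc_{G/P}(V_L(\lambda)^*)\bigr),\\
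H^i\bigl(G\times^B\mathfrak u_P,\Oc(\lambda)\bigr)&\simeq H^i\bigl(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\lambda)^*)\bigr).
\end{align*}
They commute with pullback from the first line to the second, and the second is $\C[\mathfrak g^*]$-linear.
\end{lem}

\begin{proof}
By Borel--Weil--Bott, $H^i(P/B,\Oc(\lambda))$ is $V_L(\lambda)^*$ for $i=0$ and is zero otherwise. So the derived pushforward of $\Oc(\lambda)$ along $G/B\to G/P$ is $\Lc_{G/P}(V_L(\lambda)^*)$. The map $G\times^B\mathfrak u_P\to T^*(G/P)$ is the base change of $G/B\to G/P$ along the flat map $\pi_P$. The lemma now follows from flat base change.
\end{proof}

Here are the two theorems to be proved.

\begin{thm}\label{vanishing}
Let $P\supset B$ be a parabolic subgroup of $G=\SL_n(\C)$ and let $\lambda\in\mathbf X^+$. Then $H^i\bigl(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\lambda)^*)\bigr)=0$ for all $i\geq1$.
\end{thm}

\begin{thm}\label{generation}
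Under the same hypotheses, $f\otimes s\mapsto\mu^*(f)\,\pi_P^*(s)$ defines a surjection of graded $G$-equivariant $\C[\mathfrak g^*]$-modules
\[
\phi_\lambda:\C[\mathfrak g^*]\otimes H^0\bigl(G/P,\Lc_{G/P}(V_L(\lambda)^*)\bigr)\longrightarrow H^0\bigl(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\lambda)^*)\bigr).
\]
\end{thm}

\subsection{Staircase bundles}

From here until the last proof, $G=\SL_n$ over an arbitrary algebraically closed field $k$.

We view the pairs $(i,j)\in[n]^2$ as the boxes of a matrix. A \emph{staircase} is a subset $\Psi\subset[n]^2$ which is closed under moving up and under moving right. It is a \emph{root ideal} if it is contained in $\Phi^+:=\{(i,j):i<j\}$. A \emph{corner} of $\Psi$ is a box $c\in\Psi$ such that neither its left neighbor nor its lower neighbor lies in $\Psi$; then $\Psi\setminus c$ is again a staircase. If $\Psi'\subsetneq\Psi$ are staircases, a box of $\Psi\setminus\Psi'$ with $j-i$ minimal is a corner of $\Psi$. Hence $\Psi'$ is obtained from $\Psi$ by deleting corners one at a time.

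The space $\mathfrak n_\Psi\subset\gl_n$ of matrices supported on $\Psi$ is $B$-stable. Define
\[
X_\Psi:=G\times^B\mathfrak n_\Psi .
\]
The map $[g,y]\mapsto(gB,gyg^{-1})$ identifies $X_{[n]^2}$ with $G/B\times\gl_n$, and each $X_\Psi$ with a smooth closed subvariety of it. Thus $X_\Psi$ is projective over the affine variety $\gl_n$, and $\Oc(\nu)$ is ample on $X_\Psi$ when $\nu$ is strictly dominant. A section of $\Oc(\nu)$ on $X_\Psi$ is a regular function $f$ on $G\times\mathfrak n_\Psi$ such that
\[
f(gb,b^{-1}yb)=\nu(b)f(g,y)\qquad(b\in B).
\]

Let $U^-$ be the group of lower unitriangular matrices $u$. Then $\Omega_\Psi:=U^-\times\mathfrak n_\Psi$ is a dense open subset of $X_\Psi$. It is an affine space with coordinates $u_{ij}$ for $i>j$ and $y_{ij}$ for $(i,j)\in\Psi$. Restricting functions $f$ to $U^-\times\mathfrak n_\Psi$ trivializes $\Oc(\nu)$ on $\Omega_\Psi$.

We will prove the following statement. Over $\C$ it is the combination of the results of Kato and Broer quoted in the introduction.

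\begin{thm}\label{ideal}
Let $\Psi$ be a root ideal and let $\lambda\in\mathbf X^+$. Then $H^i(X_\Psi,\Oc(\lambda))=0$ for $i\geq1$, and the restriction map
\[
H^0\bigl(G/B\times\gl_n,\Oc(\lambda)\bigr)\longrightarrow H^0\bigl(X_\Psi,\Oc(\lambda)\bigr)
\]
is surjective.
\end{thm}

\subsection{A product of minors}

Fix a staircase $\Psi$, and let $J$ be the antidiagonal permutation matrix of size $n$. For $(g,y)\in G\times\mathfrak n_\Psi$ put
\[
M(g,y):=\begin{pmatrix} g&0\\ y&g^{-1}J\end{pmatrix}.
\]
For $b\in B$ we have
\begin{equation}\label{equivariance}
M(gb,b^{-1}yb)=\begin{pmatrix}1&0\\0&b^{-1}\end{pmatrix}M(g,y)\begin{pmatrix}b&0\\0&1\end{pmatrix}.
\end{equation}
Number the rows of $M$ from $1-n$ to $n$ and the columns from $1$ to $2n$, so that $y_{ij}$ sits in box $(i,j)$. Call a box of $M$ \emph{blank} if it lies in $[n]^2\setminus\Psi$, and \emph{filled} otherwise. The entry in a blank box is zero, and every box below or to the left of a blank box is blank.

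\begin{defn}
Take the $2n-1$ diagonals of $M$ which lie strictly below the main diagonal $j-i=n$. Cut them between $(i-1,j)$ and $(i,j+1)$ whenever $(i,j)$ is blank. Each blank box becomes a piece by itself, and we discard it. The remaining pieces are the \emph{segments} of $\Psi$. For a segment $\Gamma$, let $\Delta_\Gamma$ be the minor of $M$ on the rows and columns which meet $\Gamma$. Define
\[
\sigma_\Psi:=\prod_{\Gamma}\Delta_\Gamma .
\]
\end{defn}

Each of these diagonals runs from the first column to the last row. So the cutting rule has the following description.
\begin{itemize}
\item[$(*)$] A filled box below the main diagonal begins its segment exactly when it is the leftmost filled box of its row. It ends its segment exactly when it is the lowest filled box of its column.
\end{itemize}
In particular, a corner $c$ of $\Psi$ is a segment by itself. Its minor is the entry $y_c$, whose zero scheme in $X_\Psi$ is $X_{\Psi\setminus c}$.

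\begin{ex}
Let $n=3$ and $\Psi=\{(1,2),(1,3)\}$. There are five segments $\mathsf a,\dots,\mathsf e$, shown below with the blank boxes marked $0$:
\[
\left(\begin{array}{ccc|ccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\mathsf c&\cdot&\cdot&\cdot&\cdot&\cdot\\
\mathsf a&\mathsf c&\cdot&\cdot&\cdot&\cdot\\ \hline
0&\mathsf b&\mathsf c&\cdot&\cdot&\cdot\\
0&0&0&\mathsf e&\cdot&\cdot\\
0&0&0&\mathsf d&\mathsf e&\cdot
\end{array}\right).
\]
On $\Omega_\Psi$ their minors are, in order, $u_{31}$, $y_{12}$, $u_{21}u_{32}y_{13}-u_{21}y_{12}-u_{31}y_{13}$, $1$ and $-1$.
\end{ex}

\begin{lem}\label{weight}
Suppose the segment $\Gamma$ occupies rows $r+1,\dots,r'$ and columns $s+1,\dots,s'$. Then $\Delta_\Gamma$ is a section of $\Oc(\chi_\Gamma)$ on $X_\Psi$, where
\[
\chi_\Gamma:=(\varpi_{s'}-\varpi_s)-(\varpi_{r'}-\varpi_r).
\]
\end{lem}

\begin{proof}
Consider the part of $M$ in rows $>r$ and columns $\leq s'$. By $(*)$, all of its boxes outside the square spanned by $\Gamma$ are blank. Left multiplication by an upper triangular matrix scales each row and adds to it multiples of lower rows. Right multiplication scales each column and adds to it multiples of earlier columns. Such operations therefore multiply $\Delta_\Gamma$ by the scaling factors of its own rows and columns. Now apply \eqref{equivariance}.
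\end{proof}

Order the coordinates of $\Omega_\Psi$ by reading the $2n\times n$ matrix $\binom uy$ row by row from left to right, earlier coordinates being larger. We use the resulting lexicographic order on monomials.

\begin{prop}\label{section}
Let $\Psi$ be a staircase.
\begin{enumerate}
\item If $c$ is a corner of $\Psi$, then $\sigma_\Psi/y_c$ restricts to $\sigma_{\Psi\setminus c}$ on $X_{\Psi\setminus c}$.
\item The line bundle $\Oc(\sum_\Gamma\chi_\Gamma)$, of which $\sigma_\Psi$ is a section, is isomorphic to $\omega_{X_\Psi}^{-1}$.
\item On $\Omega_\Psi$, the leading term of $\sigma_\Psi$ is, up to sign, the product of all the coordinates.
\end{enumerate}
\end{prop}

\begin{proof}
Making $c=(i,j)$ blank removes the segment $\{c\}$ and adds at most one cut, between $(i-1,j)$ and $(i,j+1)$. On $X_{\Psi\setminus c}$ all entries in rows $\geq i$ and columns $\leq j$ vanish. So the minor of the segment being cut becomes block triangular, and equals the product of the minors of the two pieces. Its weight is the sum of their weights. This proves (1).

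Both (2) and (3) pass from $\Psi$ to $\Psi\setminus c$. For (2) this is the adjunction formula for the divisor $y_c=0$. For (3), the leading monomial of $\sigma_\Psi/y_c$ does not involve $y_c$, so it remains the leading monomial after setting $y_c=0$. We may therefore assume $\Psi=[n]^2$.

In this case there are no cuts, and the $\Delta_\Gamma$ are the lower left minors of $M$ of sizes $m=1,\dots,2n-1$. The minor of size $m$ has weight $\varpi_m+\varpi_{n-m}$. These weights add up to $2(\varpi_1+\dots+\varpi_{n-1})$, which is the anticanonical weight of $G/B\times\gl_n$. This proves (2).

Now put $g=u\in U^-$ and let $1\leq a<n$. Columns $n+1,\dots,n+a$ of $M$ vanish outside the last $a$ rows, where they form a block of determinant $\pm1$. So the minor of size $n+a$ is, up to sign, the minor of $\binom uy$ on rows $1-a,\dots,n-a$. It follows that our $2n-1$ minors are, up to sign, the minors of $\binom uy$ along the $2n-1$ diagonals below the diagonal of $u$. The entries on these diagonals are exactly the coordinates, each appearing once. In each minor the top left entry is the largest variable present, and it occurs in no other position. By expansion along the first row and induction on the size, the leading term of the minor is the product of its diagonal entries. This proves (3).
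\end{proof}

By (3), no $\Delta_\Gamma$ is identically zero. Let $D_\Psi=\sum_\Gamma\operatorname{div}(\Delta_\Gamma)$ be the divisor of $\sigma_\Psi$. The next lemma is the key point.

\begin{lem}\label{ample}
Let $\Psi$ be a root ideal. Let $S$ be either the zero divisor on $X_\Psi$, or the divisor $X_{\Psi\setminus c}$ for a corner $c$ of $\Psi$. Then there is an ample divisor $A$ on $X_\Psi$ such that $0\leq A\leq a(D_\Psi-S)$ for some integer $a>0$.
\end{lem}

\begin{proof}
If $S\neq0$, write $c=(i,j)$. If $S=0$, put $j:=n$. For $1\leq m\leq n-1$ define
\[
\Gamma_m:=\begin{cases}
\text{the segment which ends in column $m$},&\text{if }m<j,\\
\text{the segment which begins in row $m+1$},&\text{if }m\geq j.
\end{cases}
\]
These segments exist by $(*)$, because the boxes $(0,m)$ and $(m+1,n+1)$ are filled and lie below the main diagonal. When $S\neq 0$, none of them is $\{c\}$, because $i<j$.

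Since $\Psi$ is a root ideal, the row number of any filled box is smaller than its column number. In the notation of Lemma \ref{weight}, both $s$ and $r'$ therefore lie strictly between $r$ and $s'$. The segment $\Gamma_m$ has $s'=m$ if $m<j$, and $r=m$ if $m\geq j$. Hence
\[
\chi_{\Gamma_m}\in\varpi_m+\sum_{l<m}\Z\varpi_l\quad(m<j),
\qquad
\chi_{\Gamma_m}\in\varpi_m+\sum_{l>m}\Z\varpi_l\quad(m\geq j).
\]
Choose positive integers in the order $a_{j-1},\dots,a_1,a_j,\dots,a_{n-1}$. The coefficient of $\varpi_m$ in $\sum_la_l\chi_{\Gamma_l}$ is $a_m$ plus a linear combination of the integers chosen before $a_m$. Taking each $a_m$ large enough in turn makes this weight strictly dominant. Then $A:=\sum_ma_m\operatorname{div}(\Delta_{\Gamma_m})$ and $a:=\sum_ma_m$ have the required properties.
\end{proof}

\subsection{Frobenius splitting}

Suppose that $k$ has characteristic $p>0$. Let $q=p^e$ with $e\geq1$, and let $F$ be the $e$-th iterate of the absolute Frobenius morphism. We recall one fact from \cite{MR85} and \cite[Section 1.3]{BK05}, stated there for $q=p$; the general case follows by iteration. On a smooth variety $X$ there is an $\Oc_X$-linear map
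\[
\Tr:F_*\bigl(\omega_X^{1-q}\bigr)\longrightarrow\Oc_X
\]
with the following local form. On an open affine space with coordinates $z_1,\dots,z_N$, trivialize $\omega_X$ by $dz_1\wedge\dots\wedge dz_N$. Then
\begin{equation}\label{trace}
\Tr\Bigl(\prod_lz_l^{\,qd_l+q-1}\Bigr)=\prod_lz_l^{d_l}\qquad(d_l\in\Z_{\geq0}),
\end{equation}
and $\Tr$ kills every monomial which is not of this form.

\begin{prop}\label{splitting}
Let $\Psi'\subset\Psi$ be staircases.
\begin{enumerate}
\item For every line bundle $\mathcal N$ on $X_\Psi$, every divisor $E$ with $0\leq E\leq(q-1)D_\Psi$, and every $i$, the group $H^i(X_\Psi,\mathcal N)$ embeds in $H^i(X_\Psi,\mathcal N^q(E))$.
\item Let $\nu$ be a weight. If every section of $\Oc(q\nu)$ on $X_{\Psi'}$ extends to $X_\Psi$, then so does every section of $\Oc(\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_1,\dots,z_N$ be the coordinates of $\Omega_\Psi$. Units on an affine space are constant, so we can scale the isomorphism of Proposition \ref{section}(2) to match the trivializations of the two bundles on $\Omega_\Psi$. Define
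\[
\theta_\Psi:F_*\Oc\bigl((q-1)D_\Psi\bigr)\longrightarrow\Oc_{X_\Psi},\qquad f\longmapsto\Tr\bigl(f\sigma_\Psi^{q-1}\bigr).
\]
By Proposition \ref{section}(3), the leading term of $\sigma_\Psi^{q-1}$ is $(z_1\cdots z_N)^{q-1}$. Any other monomial not killed by $\Tr$ is a proper multiple of this one, hence larger, and so does not occur in $\sigma_\Psi^{q-1}$. Thus $\theta_\Psi(1)=1$ on $\Omega_\Psi$, and therefore on $X_\Psi$. Consequently $\theta_\Psi$ splits the Frobenius map $\Oc_{X_\Psi}\to F_*\Oc(E)$. Tensoring with $\mathcal N$ shows that $\mathcal N$ is a direct summand of $F_*(\mathcal N^q(E))$, which proves (1).

Next we check that $\theta_\Psi(f)|_{X_{\Psi'}}=\theta_{\Psi'}(f|_{X_{\Psi'}})$ for every local regular function $f$. We may assume $\Psi'=\Psi\setminus c$. Since $\Omega_{\Psi'}$ is dense in $X_{\Psi'}$, it suffices to treat polynomials $f$ on $\Omega_\Psi$. For any polynomial $h$, formula \eqref{trace} gives
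\[
\Tr\bigl(y_c^{q-1}h\bigr)\big|_{y_c=0}=\Tr\bigl(h|_{y_c=0}\bigr),
\]
where the trace on the right is taken on $\Omega_{\Psi'}$. The claim follows by taking $h=f\cdot(\sigma_\Psi/y_c)^{q-1}$ and using Proposition \ref{section}(1).

After tensoring with $\Oc(\nu)$, the maps $\theta_\Psi$ and $\theta_{\Psi'}$ send sections of $\Oc(q\nu)$ to sections of $\Oc(\nu)$. Let $s$ be a section of $\Oc(\nu)$ on $X_{\Psi'}$, and let $t$ be an extension of $s^q$ to $X_\Psi$. Then $\theta_\Psi(t)$ restricts to $\theta_{\Psi'}(s^q)=s$. This proves (2).
\end{proof}

\subsection{Proof of main results}

We use Serre vanishing in the following form \cite[III.5.3]{Har77}: if $X$ is proper over an affine variety, $\mathcal N$ is ample and $\mathcal F$ is coherent, then $H^i(X,\mathcal F\otimes\mathcal N^m)=0$ for $i\geq1$ and $m\gg0$.

\begin{proof}[Proof of Theorem \ref{ideal}]
In Steps 1 and 2 we assume that $k$ has characteristic $p>0$.

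\smallskip
\noindent\emph{Step 1: vanishing, and restriction between root ideals.}
Let $S$, $A$ and $a$ be as in Lemma \ref{ample}, and choose a power $q>a$ of $p$. The line bundle $\mathcal N:=\Oc(q\lambda)(A)$ is ample, since $A$ is ample and $\Oc(\lambda)$ is globally generated. Apply Proposition \ref{splitting}(1) twice: first with $E=(q-1)S+A$, and then with a second power $q'$ of $p$ and $E=(q'-1)S$. We obtain
\[
H^i\bigl(X_\Psi,\Oc(\lambda)(-S)\bigr)\hookrightarrow H^i\bigl(X_\Psi,\mathcal N(-S)\bigr)\hookrightarrow H^i\bigl(X_\Psi,\mathcal N^{q'}(-S)\bigr).
\]
For $i\geq1$ and $q'\gg0$ the last group is zero by Serre vanishing.

The choice $S=0$ gives the vanishing statement. The choice $S=X_{\Psi\setminus c}$ and $i=1$ shows that every section of $\Oc(\lambda)$ extends from $X_{\Psi\setminus c}$ to $X_\Psi$. Every root ideal is obtained from $\Phi^+$ by deleting corners, so every section of $\Oc(\lambda)$ on $X_\Psi$ extends to $X_{\Phi^+}$.

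\smallskip
\noindent\emph{Step 2: extension from $X_{\Phi^+}$ to $G/B\times\gl_n$.}
We first recall the classical argument, due to Kostant \cite{Kos63}, that the cone of nilpotent $m\times m$ matrices is normal. The regular nilpotent orbit is dense in it and has dimension $m^2-m$, and each of the finitely many other orbits has codimension at least two. The cone is cut out by the $m$ coefficients of the characteristic polynomial. Their differentials are independent on the regular orbit, as one sees on companion matrices. So they define a complete intersection which is regular in codimension one, and hence normal \cite[II.8.23]{Har77}.

Let $Q\supset B$ be the parabolic subgroup such that $\Oc(\lambda)$ is the pullback of an ample line bundle $\mathcal A$ on $G/Q$. Let $Z\subset G/Q\times\gl_n$ be the closed subvariety of pairs consisting of a partial flag and a nilpotent matrix $x$ which preserves it. Locally over $G/Q$, it is the product of the base, the affine space $\mathfrak u_Q$, and the nilpotent cones of the diagonal blocks of $Q$. Thus $Z$ is irreducible and normal. The natural map $X_{\Phi^+}\to Z$ is proper. It is an isomorphism over the locus where $x$ is regular, since there the only $x$-stable subspaces are the kernels of the powers of $x$. The pushforward of $\Oc_{X_{\Phi^+}}$ is therefore $\Oc_Z$, and
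\[
H^0\bigl(X_{\Phi^+},\Oc(q\lambda)\bigr)=H^0(Z,\mathcal A^q).
\]
For $q\gg0$, Serre vanishing for the ideal sheaf of $Z$ shows that all these sections extend to $G/Q\times\gl_n$. Pulling back, they extend to $G/B\times\gl_n$. By Proposition \ref{splitting}(2), applied to $\Phi^+\subset[n]^2$, the sections of $\Oc(\lambda)$ extend as well. This proves the theorem in characteristic $p$.

\smallskip
\noindent\emph{Step 3: characteristic zero.}
Push the surjection $\Oc_{G/B\times\gl_n}(\lambda)\to\Oc_{X_\Psi}(\lambda)$ forward along the affine projection to $G/B$. The part of degree $d$ along the fibers gives an exact sequence of vector bundles
\[
0\longrightarrow\mathcal K_d\longrightarrow S^d(\gl_n^*)\otimes\Oc(\lambda)\longrightarrow\mathcal E_d\longrightarrow0,
\qquad
\mathcal E_d:=\bigl(G\times^BS^d(\mathfrak n_\Psi^*)\bigr)\otimes\Oc(\lambda).
\]
This sequence is defined on the flag scheme over $\Z$. Over any field, the theorem follows once we know that
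\begin{equation}\label{graded}
H^i(G/B,\mathcal E_d)=0\quad\text{and}\quad H^1(G/B,\mathcal K_d)=0\qquad(i\geq1,\ d\geq0).
\end{equation}
In characteristic $p$ the first equality holds by Step 1. The second follows from the surjectivity just proved and from $H^1(G/B,\Oc(\lambda))=0$, which is Step 1 for $\Psi=\emptyset$. By semicontinuity \cite[III.12.8]{Har77}, \eqref{graded} holds over $\mathbf Q$, and hence over every field of characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{vanishing} and \ref{generation}]
Take $k=\C$, and let $\Psi$ be the root ideal with $\mathfrak n_\Psi=\mathfrak u_P$. Theorem \ref{vanishing} follows from Lemma \ref{reduction} and the vanishing in Theorem \ref{ideal}.

The map $\phi_\lambda$ is graded, $G$-equivariant and $\C[\mathfrak g^*]$-linear by construction. We have
\[
H^0\bigl(G/B\times\gl_n,\Oc(\lambda)\bigr)=\C[\gl_n]\otimes H^0\bigl(G/B,\Oc(\lambda)\bigr),
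\]
and the projection $X_\Psi\to\gl_n$ factors through $\mu:T^*(G/P)\to\mathfrak g^*\simeq\mathfrak{sl}_n$. Under the isomorphisms of Lemma \ref{reduction}, the restriction map of Theorem \ref{ideal} is therefore the map induced by $\C[\gl_n]\to\C[\mathfrak g^*]$, followed by $\phi_\lambda$. Since the composite is surjective, so is $\phi_\lambda$.
\end{proof}

\end{document}
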